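\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\catE}{\mathcal{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\EM}{\mathit{EM}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\act}{\mathsf{Act}}
\newcommand{\sleq}{\sqsubseteq}
\newcommand{\mbar}{\overline{M}_1}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Adm}{\mathsf{Adm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A Short Correctness Proof for\\ Graded Conformance Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spoiler-Duplicator games are a standard means of comparing states of
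concurrent systems. Forster, Schr\"oder and Wild have designed one such
game that is parametric in the system type, in a graded semantics, and
in the kind of comparison, which may be an equivalence, a preorder, a
pseudometric or a topology. Their main result is that the finite and
the infinite version of this game are sound and complete. We give a
simpler, self-contained proof for both versions, under the original
hypotheses. We read positions as assertions, and algebra homomorphisms
out of the pre-determinized system as models of these assertions. Every
move has a universal model. It follows that one round of the game turns
the theory of a homomorphism into the theory of its one-step unfolding,
and this identity yields both directions of both theorems. We also
correct two misprints in the original statements.
\end{abstract}

\section{Introduction}

\noindent Many relations between processes are best explained by a game
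in which one player, Duplicator, defends a claim about the processes
against an opponent, Spoiler. The prototype is the bisimulation
game~\cite{Stirling99}, which has relatives throughout the
linear-time~/ branching-time spectrum~\cite{Glabbeek01}. Such games can
be treated uniformly by viewing systems as coalgebras~\cite{Rutten00}
and describing the chosen semantics by a graded
monad~\cite{MPS15,DMS19}. Ford et al.~\cite{FordEA22} have done this
for equivalences. Forster, Schr\"oder and Wild~\cite{FSW} go on to
\emph{behavioural conformances}, such as preorders, pseudometrics and
topologies. Their main result has two parts: the $n$-round game
describes behaviour at depth~$n$ \cite[Theorem~IV.5]{FSW}, and the
infinite game describes behaviour at infinite depth
\cite[Theorem~IV.6]{FSW}. The proof prepares three lemmas on
refinements of algebras and one on graded Kleisli extensions, and then
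treats the four implications by four diagrammatic arguments.

We show that one identity suffices for all four implications. The game
is played on the pre-determinization $\gamma^\#\colon A\to\mbar A$ of
the given system. To an algebra homomorphism $f\colon A\to Y$, we
attach its \emph{theory} $\Th(f)$, the set of positions that it
satisfies, and its \emph{unfolding} $f^+=\mbar f\cdot\gamma^\#$. If
$\Adm(S)$ denotes the set of positions from which Duplicator can force
the play into~$S$ in one round, then the identity reads
\[
  \Adm(\Th(f))=\Th(f^+).
\]
It is obtained by applying the functor~$\mbar$ to a factorization
of~$f$ through a universal model (Lemmas~\ref{lem:model}
and~\ref{lem:round}). The finite game is then solved by iterating
$f\mapsto f^+$ (Theorem~\ref{thm:fin}). For the infinite game, one
observes that~$f$ is a coalgebra homomorphism precisely when~$f^+$
factors through~$f$ (Theorem~\ref{thm:inf}).

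We use no result of~\cite{FSW} in the proof, and no fixpoint or
determinacy theorem. References to~\cite{FSW} are to its arXiv text; we
have not compared the proceedings version. Two formulas in that text
are misprinted in a way that makes the literal statements false. We
prove the statements that the original proofs argue for, and document
the difference in Remark~\ref{rem:misprints}.

\paragraph*{Related Work}
The game, the theorems and the notion of refinement are due to Forster
et al.~\cite{FSW}, whose proof is the only one we know of in this
generality. We retain their winning strategies, their initiality
argument for lifting algebra structures, and their idea of turning the
winning region into a coalgebra. Our contribution is the reduction of
the proof to the above identity. The pre-determinization, and the view
of moves as sets of assumptions, come from the game on
sets~\cite{FordEA22}, which also has a nominal
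variant~\cite{SchulzeEA25}. Our Lemma~\ref{lem:model} is modelled on
the homomorphism theorem of universal algebra, and its use for the
infinite game follows the treatment of precongruences by Aczel and
Mendler~\cite{AczelMendler89}. Quantifying over all maps that respect a
relation, instead of forming a quotient, appears in Staton's account of
precongruences~\cite{Staton11}. The connection between finite
approximants and reindexing along a final sequence is familiar from
fibrational coinduction~\cite{HasuoEA13}. General fixpoint
games~\cite{BaldanEA20,KoenigMessing26} describe winning regions as
fixpoints. Here they would supply only the elementary
facts~\eqref{eq:wfin} and~\eqref{eq:winf} below, and one would still
have to identify the fixpoint with the behavioural conformance.

\section{Preliminaries}

\noindent This section collects the definitions needed to state the
theorems. The notation follows~\cite{FSW}.

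\subsection{Topological Categories}

\noindent Let $U\colon\catE\to\Set$ be a topological
functor~\cite[Section~21]{AHS90}, for instance the forgetful functor of
equivalence relations, preorders, pseudometric spaces or topological
spaces. As~$U$ is faithful, we treat morphisms as maps, and ask of a
given map whether it \emph{is a morphism} between given objects. The
objects with underlying set~$D$ are the \emph{conformances} on~$D$.
They form a complete lattice~$\catE_D$, in which $P\sleq Q$ means that
the identity map is a morphism $P\to Q$.

A map $f\colon D\to UY$ induces a conformance $f^\bullet Y$ on~$D$. For
any family of maps $f_i\colon D\to UY_i$, possibly indexed by a class,
the \emph{initial lift} $R=\bigsqcap_i f_i^\bullet Y_i$ is
characterized by the following property of maps $g\colon UV\to D$:
\begin{equation}\label{eq:lift}
  \begin{aligned}
  &g\text{ is a morphism }V\to R\\
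  &\quad\iff\text{each }f_i\cdot g\text{ is a morphism }V\to Y_i.
  \end{aligned}
\end{equation}
In particular, $P\sleq f^\bullet Y$ iff~$f$ is a morphism $P\to Y$. We
have $(f\cdot g)^\bullet=g^\bullet f^\bullet$, and~$f^\bullet$ has a
left adjoint~$f_\bullet$. A morphism $m\colon V\to Y$ is \emph{initial}
if $V=m^\bullet Y$.

\subsection{Graded Monads and Graded Semantics}

\noindent A \emph{graded monad}~$\mathbb M$ on~$\catE$ has functors
$M_n\colon\catE\to\catE$ for $n<\omega$, a unit $\eta\colon\Id\to M_0$,
and multiplications $\mu^{n,k}\colon M_nM_k\to M_{n+k}$. These natural
transformations satisfy
\begin{gather*}
  \mu^{0,n}\cdot\eta M_n=\id=\mu^{n,0}\cdot M_n\eta,\\
  \mu^{n+k,l}\cdot\mu^{n,k}M_l=\mu^{n,k+l}\cdot M_n\mu^{k,l}.
\end{gather*}
Thus~$M_0$ is a monad. Unless qualified, the words \emph{algebra} and
\emph{homomorphism} refer to its Eilenberg-Moore category $\EM(M_0)$.
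Each $M_nV$ is an algebra under~$\mu^{0,n}$, and $M_0V$ is the free
algebra on~$V$. A homomorphism is \emph{initial} if it is initial
in~$\catE$. As in~\cite{FSW}, we assume throughout that~$M_0$ lifts a
set functor~$T$, that is, $UM_0=TU$.

Fix a functor $G\colon\catE\to\catE$, a coalgebra
$\gamma\colon X\to GX$, and a \emph{graded semantics}
$(\alpha,\mathbb M)$, where $\alpha\colon G\to M_1$ is natural. With
$!\colon X\to1$ the morphism to the terminal object, the depth-$n$
behaviour $\gamma^{(n)}\colon X\to M_n1$ is given by
\[
  \gamma^{(0)}=M_0!\cdot\eta,\qquad
  \gamma^{(n+1)}=\mu^{1,n}\cdot M_1\gamma^{(n)}\cdot\alpha\cdot\gamma.
\]
The \emph{finite-depth behavioural conformance} is
$P^\omega_\gamma=\bigsqcap_n(\gamma^{(n)})^\bullet M_n1$.

\begin{expl}\label{expl:traces}
On preorders, let $M_nV$ consist of the finite subsets of
$\act^n\times V$, where $S\le S'$ if for each $(w,v)\in S$ there is
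$(w,v')\in S'$ with $v\le v'$. Take $G=M_1$ and $\alpha=\id$. A
coalgebra with discrete carrier is a finitely branching labelled
transition system, $\gamma^{(n)}(x)$ is the set of traces of~$x$ of
length~$n$, and $P^\omega_\gamma$ is trace inclusion.
\end{expl}

\subsection{Pre-Determinization}

\noindent For an algebra $(Y,y)$, let $e_Y\colon M_1Y\to\mbar Y$ be the
coequalizer in $\EM(M_0)$ of
\[
  \mu^{1,0},\ M_1y\colon M_1M_0Y\rightrightarrows M_1Y.
\]
In the terminology of graded algebras, $\mbar Y$ is the $1$-part of the
free $M_1$-algebra over~$Y$~\cite{DMS19,FordEA22}. The theorems
presuppose these coequalizers; for completeness, we construct them in
the appendix. One obtains an endofunctor~$\mbar$ of $\EM(M_0)$, defined
on $f\colon Y\to Y'$ by
\begin{equation}\label{eq:nat}
  \mbar f\cdot e_Y=e_{Y'}\cdot M_1f.
\end{equation}
We assume that~$\mathbb M$ is \emph{depth-1}, which says that for
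$Y=M_nV$ the coequalizer is~$\mu^{1,n}$. Accordingly, we identify
\begin{equation}\label{eq:depth}
  \mbar M_nV=M_{n+1}V,\qquad e_{M_nV}=\mu^{1,n}.
\end{equation}

Write $(A,a)$ for the free algebra $M_0X$. The
\emph{pre-determinization} of~$\gamma$ is the homomorphism
$\gamma^\#\colon A\to\mbar A=M_1X$ with
$\gamma^\#\cdot\eta=\alpha\cdot\gamma$. We call a homomorphism
$h\colon A\to Y$ a \emph{coalgebra homomorphism} if
$\mbar h\cdot\gamma^\#=\delta\cdot h$ for some homomorphism
$\delta\colon Y\to\mbar Y$. The \emph{infinite-depth behavioural
conformances} on~$A$ and on~$X$ are
\[
  P^\infty_{\gamma^\#}=\textstyle\bigsqcup_h h^\bullet Y
  \qquad\text{and}\qquad
  P^\infty_\alpha=\eta^\bullet P^\infty_{\gamma^\#},
\]
with the join taken over all coalgebra homomorphisms $h\colon A\to Y$.

\section{Refinements as Universal Models}

\noindent A \emph{refinement} of~$A$ is an algebra~$R$ on the set~$UA$
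such that the identity map is a homomorphism $A\to R$. Since
$T\id=\id$, the structure map of~$R$ must be~$a$. So a refinement is
just a conformance $R\sqsupseteq A$ for which~$a$ is a morphism
$M_0R\to R$. The algebra laws hold automatically, since by naturality
along $A\to R$, both~$\eta$ and~$\mu^{0,0}$ are the same maps at~$R$ as
at~$A$. We write $C(Q)$ for the least refinement above a
conformance~$Q$; its existence is part of the lemma below.

Fix a set $B\subseteq\catE_{UA}$ of \emph{basic conformances} that is
\emph{generating}, meaning that each conformance on~$UA$ is the join of
the basic ones below it.

\begin{defn}
The \emph{theory} of a homomorphism $f\colon A\to Y$ is
\[
  \Th(f)=\{P\in B\mid P\sleq f^\bullet Y\}.
\]
We say that~$f$ is a \emph{model} of $Z\subseteq B$ if
$Z\subseteq\Th(f)$.
\end{defn}

\noindent Thus $\Th(f)$ consists of the basic~$P$ for which~$f$ is a
morphism $P\to Y$, and $\bigsqcup\Th(f)=f^\bullet Y$. Since morphisms
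compose, and by~\eqref{eq:lift}, every homomorphism $m\colon Y\to Y'$
satisfies
\begin{equation}\label{eq:post}
  \Th(f)\subseteq\Th(m\cdot f),
  \text{ with equality if $m$ is initial.}
\end{equation}

\begin{lem}[Universal model]\label{lem:model}
For every $Z\subseteq B$, the refinement $C(\bigsqcup Z)$ exists, and
the identity map $\iota_Z\colon A\to C(\bigsqcup Z)$ is a model of~$Z$.
Every model~$f$ of~$Z$ factors as $f=m\cdot\iota_Z$ for a
homomorphism~$m$, which is initial if $Z=\Th(f)$.
\end{lem}

\begin{proof}
Let $R=\bigsqcap_f f^\bullet Y$, where $f\colon A\to(Y,y)$ ranges over
the models of~$Z$. Each $f^\bullet Y$ is above~$A$ and~$\bigsqcup Z$,
hence so is~$R$. Each model~$f$ is a morphism $R\to Y$, so the map
$f\cdot a=y\cdot Tf$ is a morphism $M_0R\to Y$. By~\eqref{eq:lift},
$a$~is a morphism $M_0R\to R$. Thus~$R$ is a refinement, the identity
$A\to R$ is a model, and each model~$f$ is also a homomorphism
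$m\colon R\to Y$.

If~$R'$ is any refinement above~$\bigsqcup Z$, then the identity
$A\to R'$ is a model, so $R\sleq R'$. Hence $R=C(\bigsqcup Z)$.
Finally, if $Z=\Th(f)$, then
$f^\bullet Y=\bigsqcup Z\sleq R\sleq f^\bullet Y$, so~$m$ is initial.
\end{proof}

\section{Graded Conformance Games}

\noindent We now recall the game and prove it correct.

\begin{defn}[\cite{FSW}]
A set $Z\subseteq B$ is \emph{admissible} at $P\in B$ if
\[
  P\sleq(\mbar\iota_Z\cdot\gamma^\#)^\bullet\,
  \mbar C(\textstyle\bigsqcup Z).
\]
In one round of the \emph{graded conformance game} at position
$P\in B$, Duplicator picks a set~$Z$ admissible at~$P$, and Spoiler
picks the next position from~$Z$. A player who has no move loses. In
the \emph{$n$-round game}, a play that reaches~$P$ after~$n$ rounds is
won by Duplicator iff $P\sleq(M_0!)^\bullet M_01$. In the
\emph{infinite game}, all infinite plays are won by Duplicator.
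\end{defn}

\noindent Let $W_n$ and~$W$ be Duplicator's winning regions in the
$n$-round game and the infinite game. For $S\subseteq B$, put
\[
  \Adm(S)=\{P\in B\mid\text{some $Z\subseteq S$ is admissible at $P$}\}.
\]
This operator is monotone. An admissible move is winning iff all its
members are winning positions in the rest of the game. Moreover, if
$S\subseteq\Adm(S)$, then Duplicator can keep a play inside~$S$ without
ever getting stuck. Hence
\begin{gather}
  W_0=\Th(M_0!),\qquad W_{n+1}=\Adm(W_n),\label{eq:wfin}\\
  W\text{ is the largest set $S$ with }S\subseteq\Adm(S).\label{eq:winf}
\end{gather}

The \emph{unfolding} of a homomorphism $f\colon A\to Y$ is the
homomorphism
\[
  f^+=\mbar f\cdot\gamma^\#\colon A\to\mbar Y.
\]
In this notation, $Z$ is admissible at~$P$ iff $P\in\Th(\iota_Z^+)$,
and~$h$ is a coalgebra homomorphism iff $h^+=\delta\cdot h$ for some
homomorphism~$\delta$.

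\begin{lem}[One round]\label{lem:round}
Let $f\colon A\to Y$ be a homomorphism, and suppose that~$\mbar$
preserves initial homomorphisms with codomain~$Y$. Then
\[
  \Adm(\Th(f))=\Th(f^+).
\]
\end{lem}

\begin{proof}
The left side is the union of the sets $\Th(\iota_Z^+)$ for
$Z\subseteq\Th(f)$. For such~$Z$, Lemma~\ref{lem:model} gives
$f=m\cdot\iota_Z$, hence $f^+=\mbar m\cdot\iota_Z^+$. So
$\Th(\iota_Z^+)\subseteq\Th(f^+)$ by~\eqref{eq:post}. Equality holds
for $Z=\Th(f)$, because then~$m$, and therefore $\mbar m$, is initial.
\end{proof}

\noindent Let $b_n\colon A\to M_n1$ be the homomorphism with
$b_n\cdot\eta=\gamma^{(n)}$, written $(\gamma^{(n)})^*_0$
in~\cite{FSW}. In particular, $b_0=M_0!$.

\begin{thm}[Finite game]\label{thm:fin}
Suppose that~$\mbar$ preserves initial homomorphisms into the algebras
$M_i1$, $i<\omega$. Then Duplicator wins $P\in B$ in the $n$-round game
iff $P\sleq b_n^\bullet M_n1$.
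\end{thm}

\begin{proof}
We have $b_n^+=b_{n+1}$, since these homomorphisms agree on generators:
by the unit law, \eqref{eq:nat} and~\eqref{eq:depth},
\begin{align*}
  b_n^+\cdot\eta
  &=\mbar b_n\cdot\mu^{1,0}\cdot M_1\eta\cdot\alpha\cdot\gamma\\
  &=\mu^{1,n}\cdot M_1(b_n\cdot\eta)\cdot\alpha\cdot\gamma
   =\gamma^{(n+1)}.
\end{align*}
So $\Adm(\Th(b_n))=\Th(b_{n+1})$ by Lemma~\ref{lem:round}, and
induction using~\eqref{eq:wfin} gives $W_n=\Th(b_n)$.
\end{proof}

\begin{thm}[Infinite game]\label{thm:inf}
Suppose that~$\mbar$ preserves initial homomorphisms. Then Duplicator
wins $P\in B$ in the infinite game iff $P\sleq P^\infty_{\gamma^\#}$.
\end{thm}

\begin{proof}
Let $h\colon A\to Y$ be a coalgebra homomorphism, with
$h^+=\delta\cdot h$. By~\eqref{eq:post} and Lemma~\ref{lem:round},
\[
  \Th(h)\subseteq\Th(\delta\cdot h)=\Th(h^+)=\Adm(\Th(h)),
\]
so $\Th(h)\subseteq W$ by~\eqref{eq:winf}. Conversely, $\iota_W$ is a
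model of~$W$, so \eqref{eq:winf} and Lemma~\ref{lem:round} give
\[
  W\subseteq\Adm(W)\subseteq\Adm(\Th(\iota_W))=\Th(\iota_W^+).
\]
By Lemma~\ref{lem:model}, $\iota_W^+$ therefore factors
through~$\iota_W$; that is, $\iota_W$ is itself a coalgebra
homomorphism.

Thus $W=\Th(\iota_W)$, and this is the largest of the sets $\Th(h)$.
Since $h^\bullet Y=\bigsqcup\Th(h)$, the join defining
$P^\infty_{\gamma^\#}$ is attained at $h=\iota_W$. So the basic
conformances below it are exactly those in~$W$.
\end{proof}

\noindent This completes the proof of the main result. Its consequences
for the original state space \cite[Corollary~IV.7]{FSW} follow, as they
do there, by adjunction.

\begin{cor}\label{cor:states}
Let $Q\in\catE_{UX}$, and let~$B_Q$ be the set of basic conformances
below $\eta_\bullet Q$.
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:fin},
  $B_Q\subseteq W_n$ iff $Q\sleq(\gamma^{(n)})^\bullet M_n1$. Hence
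  $B_Q\subseteq\bigcap_nW_n$ iff $Q\sleq P^\omega_\gamma$.
\item Under the hypothesis of Theorem~\ref{thm:inf}, $B_Q\subseteq W$
  iff $Q\sleq P^\infty_\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
All members of~$B_Q$ are below a conformance~$K$ iff
$\eta_\bullet Q\sleq K$, iff $Q\sleq\eta^\bullet K$. Take
$K=b_n^\bullet M_n1$ and $K=P^\infty_{\gamma^\#}$, respectively.
\end{proof}

\begin{expl}
In Example~\ref{expl:traces}, let~$B$ consist of the preorders
generated by a single inequality $S\le S'$ between finite sets of
states. Such an inequality belongs to $\Th(f)$ iff $f(S)\le f(S')$. So
$\Th(b_n)$ lists all true inclusions between the sets of length-$n$
traces of finite sets of states. This is the move that the proof of
Lemma~\ref{lem:round} prescribes when $n+1$ rounds remain.
\end{expl}

\begin{rem}[The printed statements]\label{rem:misprints}
Our formulation differs from the arXiv text of~\cite{FSW} in two
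places.

First, Theorem~IV.5 there is printed with the condition
$\eta^\bullet P\sleq P^\omega_\gamma$, which does not depend on~$n$.
Its proof establishes the condition in Theorem~\ref{thm:fin}, and its
corollary uses that condition. The printed condition does characterize
winning \emph{all} finite games when~$P$ has the form $\eta_\bullet Q$.
Indeed, then $P=\eta_\bullet\eta^\bullet P$, so
$P\sleq b_n^\bullet M_n1$ iff
$\eta^\bullet P\sleq(\gamma^{(n)})^\bullet M_n1$.

Second, $P^\infty_{\gamma^\#}$ is defined there as the meet of the
conformances $h^\bullet Y$. That meet is always~$A$, as one sees by
taking $h=\id$. The join is what generalizes behavioural equivalence,
and what the proof of Theorem~IV.6 there addresses.

One example shows that both corrections are necessary. On equivalence
relations, let every~$M_n$ be the monad $(-)+1$, and let
every~$\mu^{n,k}$ be its multiplication. Then~$e_Y$ is the structure
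map of~$Y$, so~$\mathbb M$ is depth-1 and $\mbar=\Id$ preserves initial
homomorphisms. Take $G=M_1$, $\alpha=\id$, $X=1$ and $\gamma=\eta$.
Then~$A$ is a two-element set with the equality relation, and
$\gamma^\#=M_0!=\id$. The only other conformance on~$UA$ is the total
relation~$P$, which must therefore be basic. A set is admissible at~$P$
iff it contains~$P$. So Duplicator loses every finite game at~$P$,
although $\eta^\bullet P\sleq P^\omega_\gamma$ holds on the
singleton~$X$. Duplicator wins the infinite game at~$P$, although
$P\not\sleq A$.
\end{rem}

\begin{rem}[Comparison with the original proof]
In~\cite{FSW}, the refinement $C(Q)$ is built as a limit of
refinements, and separate lemmas show that refinements have unique
structure maps and that each $f^\bullet Y$ is a refinement
(Lemmas~III.2--III.4 there). Taking the meet over \emph{all models}
gives existence and the factorization property in one step. The lemma
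on~$\mbar$ and graded Kleisli extensions (Lemma~IV.4 there) and the
associative law for these extensions are replaced by the two-line check
on generators in Theorem~\ref{thm:fin}. The four diagrammatic arguments
are replaced by Lemma~\ref{lem:round}, which is the only step that
opens the definition of admissibility or uses preservation of
initiality.

The original completeness argument for the infinite game treats
positions below a single~$h^\bullet Y$. Basic conformances need not be
join-prime, so passing to the join requires a further step. It is
supplied by the last paragraph of the proof of Theorem~\ref{thm:inf}.
\end{rem}

\section{Conclusion and Future Work}

\noindent We have derived soundness and completeness of the finite and
the infinite graded conformance game from one identity, which
translates a round of the game into the unfolding of a homomorphism.
The identity depends on the topological setting only
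through~\eqref{eq:post} and Lemma~\ref{lem:model}, and its proof does
not use that~$\iota_Z$ is carried by an identity map. This suggests
treating categories with separation axioms, such as posets and metric
spaces, in the same way, with proper quotients as universal models. A
second question concerns the size of moves. The strategies above play
entire theories, and for algorithmic purposes one would like to know
when finite subsets suffice.

\appendix[Coequalizers of Algebras]

\noindent We verify by a standard construction that $\EM(M_0)$ has
coequalizers, so that~$\mbar$ is always defined. In~\cite{FSW}, this is
deduced from cocompleteness of categories of algebras over~$\Set$.

Let $u,v$ be parallel homomorphisms into $(Y,y)$, and let
$f\colon Y\to(Y_f,y_f)$ range over the homomorphisms with
$f\cdot u=f\cdot v$. Let $p\colon UY\to D$ be the quotient map that
identifies two elements iff every~$f$ does. Then $f=m_f\cdot p$ for a
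jointly injective family of maps~$m_f$. Equip~$D$ with the conformance
$\bigsqcap_f m_f^\bullet Y_f$, which makes~$p$ a morphism
by~\eqref{eq:lift}. Choose a section~$s$ of the map~$p$, and put
$d=p\cdot y\cdot Ts$. As $f\cdot s=m_f$, we have
\[
  m_f\cdot d=f\cdot y\cdot Ts=y_f\cdot Tm_f.
\]
So~$d$ is a morphism $M_0D\to D$, again by~\eqref{eq:lift}. By the
displayed equation, naturality, and the algebra laws of~$Y_f$, each of
\begin{align*}
  d\cdot\eta&=\id, & d\cdot\mu^{0,0}&=d\cdot M_0d,\\
  d\cdot M_0p&=p\cdot y, & p\cdot u&=p\cdot v
\end{align*}
holds after composition with every~$m_f$, and hence holds. Thus $(D,d)$
is an algebra, and~$p$ is a homomorphism with $p\cdot u=p\cdot v$.
Every~$f$ factors through~$p$ by the homomorphism~$m_f$, uniquely
since~$p$ is surjective.

We have read the depth-1 condition in $\EM(M_0)$,
following~\cite{MPS15}. Reading it in~$\catE$ can only strengthen the
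assumption. Indeed, if a homomorphism~$e$ is a coequalizer in~$\catE$
of two homomorphisms, then~$e$ is surjective, and so is~$Te$. Hence a
morphism~$m$ is a homomorphism whenever $m\cdot e$ is one, and~$e$ is
also a coequalizer in $\EM(M_0)$.

\end{document}
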